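\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\ft{\mathfrak t}
\def\ov{\overline}

\begin{document}
\title{Algebraic symplectic groupoids beyond double Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Mouquin integrated the standard Poisson structure on a Bruhat cell by an algebraic symplectic groupoid inside a double Bruhat cell. We extend their result to Poisson varieties with no underlying Lie group. A smooth Poisson variety with a lattice of commuting Poisson vector fields, generically transversal to the leaves, has a canonical source-connected holomorphic symplectic groupoid. We give a necessary and sufficient condition, involving only the function field and finitely many divisors, for this groupoid to be an algebraic space. It holds for all Poisson CGL extensions with rational coefficients and for smooth cluster varieties of full rank, and it decides which log symplectic varieties are algebraically integrable. For Poisson CGL extensions satisfying an integrality condition, among them all those of symmetrizable Kac--Moody type, the groupoid is a quasi-affine variety. We also construct commuting algebraic Poisson actions of these groupoids.
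\end{abstract}
\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Fix a connected complex semisimple group $G$, opposite Borel subgroups $B$ and $B_-$, and the corresponding standard Poisson structure. For $v$ in the Weyl group, Lu and Mouquin \cite{LM} made the double Bruhat cell $G^{v,v}$ into a Poisson groupoid over $BvB/B$. They proved that its symplectic leaf $\Sigma^{\bar v}$ through the identity bisection is a symplectic groupoid, and that $\Sigma^{\bar u}$ and $\Sigma^{\bar v}$ have commuting Poisson actions on the leaves of $G^{u,v}$. These groupoids are algebraic. Their source fibers can be disconnected, and \cite{LM} closes by asking for source-connected ones.

The groupoids were extended to generalized Schubert cells of $G$ by Mouquin \cite{Mo} and by Lu, Mouquin and Yu \cite{LMY}, who stress the general problem of finding algebraic symplectic groupoids. \'Alvarez studied them through moduli spaces and Morita equivalences \cite{A1}, and integrated mixed product Poisson structures to Lie groupoids under an integrability hypothesis on the factors \cite{A2}. Outside Lie theory, Gualtieri and Li \cite{GL} treated log symplectic manifolds with smooth degeneracy locus, and Matviichuk, Pym and Schedler \cite{MPS} treated Hilbert schemes of Poisson surfaces. Li and Rupel \cite{LR} constructed groupoids over cluster charts and glued them by mutations.

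These works rest on explicit models. In this paper we prove a general existence theorem, which needs a model only at the generic points of finitely many divisors. Nothing is assumed at the singular points of these divisors, or at the points of a cluster variety that lie in no cluster chart.

\subsection{Statements of main results}\label{ss:main}
Let $(X,\pi)$ be a smooth irreducible complex Poisson variety of dimension $n$. Let $\Lambda$ be a free abelian group of finite rank, mapped additively to pairwise commuting algebraic Poisson vector fields on $X$. Let $\Delta\subset X$ be the closed set where these vector fields and the image of $\pi^\#$ fail to span the tangent space. We call $\Lambda$ a \emph{transversal lattice} if $\Delta\ne X$. The basic example is the cocharacter lattice of a torus acting with an open orbit of symplectic leaves.

Put $H=\mathrm{Hom}(\Lambda,\CC^\times)$, and let $P=X\times X\times H$ be the product of the pair groupoid of $X$ with $H$. A function $f$ on $X$ has pullbacks $f$ and $\bar f$ from the first and second factors, and $\xi\in\Lambda$ gives a character $E_\xi$ of $H$. Equip $P$ with the Poisson structure which is $\pi\times(-\pi)$ on $X\times X$ and satisfies
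\begin{equation}\label{eq:P}
\{f,E_\xi\}=\xi(f)E_\xi,\qquad \{\bar f,E_\xi\}=\ov{\xi(f)}\,E_\xi,\qquad \{E_\xi,E_\eta\}=0.
\end{equation}
A theorem of Debord \cite{De} yields a canonical source-connected holomorphic symplectic groupoid $\cG_\Lambda$ over $X$, with a Poisson groupoid morphism $\Phi=(\theta,\tau,E):\cG_\Lambda\to P$ (Proposition \ref{pr:G}). Let $K$ be the field of meromorphic functions on $\cG_\Lambda$ generated by all $f$, $\bar f$ and $E_\xi$, with $f\in\CC(X)$ and $\xi\in\Lambda$. Consider two conditions:
\begin{itemize}
\item[(A)] $K$ has transcendence degree $2n$ over $\CC$;
\item[(B)] for each prime divisor $Z\subset\Delta$, some $2n$ elements of $K$ form holomorphic coordinates at some point of $\theta^{-1}(Z)$.
\end{itemize}
A symplectic groupoid is called \emph{algebraic} if its space of arrows is a smooth algebraic space of finite type, and its structure maps and symplectic form are algebraic. As for Lie groupoids, the space of arrows need not be separated.

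\medskip\noindent
\textbf{Main Theorems.} {\it
1) For a transversal lattice $\Lambda$, the symplectic groupoid $\cG_\Lambda$ and the map $\Phi$ are algebraic if and only if {\rm (A)} and {\rm (B)} hold.

2) A source-connected algebraic symplectic groupoid exists over every rational Poisson CGL extension, symmetric or not, and over every smooth cluster variety with a rational compatible pair. A log symplectic variety has an algebraic symplectic groupoid if and only if each component of its degeneracy divisor has a non-constant rational Casimir function.

3) If a rational Poisson CGL extension with data $(\chi_k,h_k)$ satisfies
\begin{equation}\label{eq:int}
\frac{\chi_j(h_k)+\chi_k(h_j)}{\chi_k(h_k)}\in\ZZ,\qquad j<k,
\end{equation}
then its groupoid is a smooth quasi-affine variety. This applies to the Poisson structure attached to any word in any symmetrizable generalized Cartan matrix.

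4) If $\cG_\Lambda$ is algebraic as in 1), every complete $\Lambda$-rational Poisson morphism $Y\to X$ is the moment map of an algebraic Poisson action of $\cG_\Lambda$, which restricts to each symplectic leaf of $Y$. Two such actions commute when their moment maps Poisson commute.

5) For $X=BvB/B$ and a natural $\Lambda$, the groupoid $\cG_\Lambda$ is the source-connected part of $\Sigma^{\bar v}$, a Zariski open subgroupoid. Its actions on the cells $G^{u,v}$ are instances of 4).}

\medskip
The terms in 2), 3) and 4) are defined in \S\ref{s:log}, \S\ref{s:cgl} and \S\ref{s:act}, where these statements and 5) are proved. We construct $\cG_\Lambda$ in \S\ref{s:hol} and prove 1) in \S\ref{s:alg}. The holomorphic groupoid is a quick consequence of known results, and the new content is its algebraicity. The main step is an application of Artin approximation. Being a symplectic realization is a differential condition, to which that theorem does not apply, but we show that (B) makes it stable under approximation.

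\subsection{Notation}
Varieties are complex and separated. We write $\theta$ and $\tau$ for source and target, $1_x$ for the identity at $x$, and $1_X$ for the identity bisection. The product $gh$ is defined when $\tau(g)=\theta(h)$, and $\theta$ is Poisson. On any symplectic groupoid we abbreviate $\theta^*f$ to $f$ and $\tau^*f$ to $\bar f$, and we put $D_f=\{f,\cdot\}$ and $\bar D_f=\{\bar f,\cdot\}$. We often use that a rational map on a smooth variety is regular wherever it is holomorphic.

\section{Holomorphic symplectic groupoids associated to transversal lattices}\label{s:hol}

\subsection{Review on symplectic groupoids}
Let $\cG$ be a source-connected holomorphic symplectic groupoid over $X$. We use the following standard facts.
\begin{itemize}
\item[(G1)] The $D_f$ are right invariant and span the tangent spaces of the $\tau$-fibers. The flow of $D_f$ from $g$ exists as long as the Hamiltonian flow of $f$ from $\theta(g)$ does. The $\bar D_f$ play the same role for the $\theta$-fibers.
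\item[(G2)] The bisection $1_X$ is Lagrangian. So the functions vanishing on it are closed under the bracket, and $D_f-\bar D_f$ is tangent to it.
\item[(G3)] For a prime divisor $Z\subset X$, the hypersurface $W_Z=\theta^{-1}(Z_{\rm reg})$ is connected, so meromorphic functions and forms have a well-defined order along it. A local equation $y$ of $Z$ has order one. If $Z$ is Poisson, then $\theta^{-1}(Z)=\tau^{-1}(Z)$, so $\bar y/y$ is holomorphic near $1_X$ and equals $1$ on it.
\item[(G4)] If $a_1,\dots,a_n$ are coordinates at $x$, and $F_1,\dots,F_n$ are holomorphic at $1_x$ with $\det(\{a_i,F_j\})(1_x)\neq0$, then the $\bar a_i$ and $F_j$ are coordinates at $1_x$.
\end{itemize}

\begin{theorem}\label{th:known}
1) {\rm \cite{De}} A real Lie algebroid whose anchor is injective over a dense open set integrates to a source-connected Lie groupoid in which every local section of the source map with values in the isotropy groups consists of identities.

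2) {\rm \cite{LSX}} If the real Lie algebroid underlying the cotangent algebroid of a holomorphic Poisson manifold is integrable, then its source-simply-connected integration is a holomorphic symplectic groupoid.
\end{theorem}

The groupoid in 1) is necessarily the quotient of the source-simply-connected one by the union of all its local sections in the isotropy groups. Hence automorphisms of the algebroid lift to it.

\subsection{The groupoid $\cG_\Lambda$}
From now on $\Lambda$ is a transversal lattice.

\begin{proposition}\label{pr:G}
There is a source-connected holomorphic symplectic groupoid $\cG_\Lambda$ over $X$ with a holomorphic groupoid morphism $\Phi=(\theta,\tau,E):\cG_\Lambda\to P$ such that

{\rm (i)} $D_fE_\xi=\xi(f)E_\xi$ for all $f$ and $\xi$;

{\rm (ii)} every holomorphic local section of $\theta$ with values in $\ker\Phi$ lies in $1_X$.

\noindent
The pair $(\cG_\Lambda,\Phi)$ is unique up to isomorphism. The map $\Phi$ is Poisson, and it is an immersion at $g$ if and only if $\theta(g)\notin\Delta$.
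\end{proposition}

\begin{proof}
The algebroid $T^*X$ acts on $X\times H$, with $df$ acting by the derivation $\{f,\cdot\}$ of \eqref{eq:P}. The anchor of the action algebroid is injective over $(X\setminus\Delta)\times H$. Let $\mathcal D$ be its integration from Theorem \ref{th:known}. Translations by $H$ lift to $\mathcal D$, and $\cG=\mathcal D/H$ is a source-connected real Lie groupoid integrating $T^*X$. Its source-simply-connected cover $\Gamma$ is a holomorphic symplectic groupoid.

Each $\xi$ is a cocycle of $T^*X$, so it integrates to a holomorphic morphism $E_\xi:\Gamma\to\CC^\times$ satisfying (i). This defines $\Phi$ on $\Gamma$, and the assertion on immersions follows from (G1). The functions $\{\bar f,E_\xi\}/E_\xi-\ov{\xi(f)}$ and $\{E_\xi,E_\eta\}/(E_\xi E_\eta)$ vanish on $1_X$ by (G2), and they are constant on $\tau$-fibers by the Jacobi identity. So $\Phi$ is Poisson.

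The map $\Phi$ descends to $\cG$, where it is induced by the source and target of $\mathcal D$. A local section of $\cG$ in $\ker\Phi$ thus gives one of $\mathcal D$ in the isotropy groups, which proves (ii). The kernel $N$ of $\Gamma\to\cG$ is a union of smooth local sections in $\ker\Phi$. They are holomorphic off $\Delta$, where $\Phi$ is an immersion, and hence everywhere. Translations by them commute with $\Phi$, so they preserve the Poisson structure off $\theta^{-1}(\Delta)$, and hence everywhere. The complex and symplectic structures therefore descend to $\cG$.

Any pair satisfying (i) and (ii) is the quotient of $(\Gamma,\Phi)$ by the union of all holomorphic local sections in $\ker\Phi$. This gives uniqueness.
\end{proof}

\begin{lemma}\label{le:rigid}
Let $\varphi,\varphi':S\to\cG_\Lambda$ be holomorphic maps with $\Phi\varphi=\Phi\varphi'$. If $\varphi$ is a submersion, then $\varphi=\varphi'$.
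\end{lemma}

\begin{proof}
Through any point of $S$ choose a submanifold on which $\tau\varphi$ is a local biholomorphism. On it, $s\mapsto\varphi(s)^{-1}\varphi'(s)$ defines a local section in $\ker\Phi$. Now apply (ii).
\end{proof}

\begin{lemma}\label{le:match}
Let $U$ be a holomorphic symplectic manifold of dimension $2n$, and let $\Phi_U=(\theta_U,\tau_U,E_U):U\to P$ be a Poisson map. Suppose that $\Phi_U$ maps a submanifold $S$ locally biholomorphically to the identity bisection of $P$. Then near each point of $S$ there is a local biholomorphism $\psi$ from $U$ to $\cG_\Lambda$ with $\Phi\psi=\Phi_U$ and $\psi(S)\subset1_X$.
\end{lemma}

\begin{proof}
Both $\theta_U$ and $\tau_U$ are submersions along $S$. For local coordinates $a_i$ on $X$, the Hamiltonian vector fields $D_i'$ of the $\theta_U^*a_i$ therefore form a frame for the $\tau_U$-fibers, which are transversal to $S$. Define $\psi$ by
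\[
e^{t_1D'_1}\cdots e^{t_nD'_n}(s)\longmapsto e^{t_1D_{a_1}}\cdots e^{t_nD_{a_n}}(1_{\tau_U(s)}),\qquad s\in S,
\]
where exponentials denote flows. Both families of flows cover the same Hamiltonian flows on $P$, so $\Phi\psi=\Phi_U$.
\end{proof}

\section{Algebraicity in codimension one}\label{s:alg}

Write $\cG=\cG_\Lambda$, with symplectic form $\omega$. This section is devoted to the following theorem.

\begin{theorem}\label{th:alg}
The symplectic groupoid $\cG$ has an algebraic structure for which $\Phi$ is algebraic if and only if {\rm (A)} and {\rm (B)} hold. Such a structure is unique.
\end{theorem}

We assume (A) and (B) in \S\ref{ss:nash} and \S\ref{ss:charts}. The Zariski closure $V_0$ of $\Phi(\cG)$ is then an irreducible Poisson subvariety of $P$ of dimension $2n$, with function field $K$. Generically $\Phi$ is a local biholomorphism onto $V_0$, so $\omega$ comes from a rational $2$-form on $V_0$.

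\subsection{Algebraic coordinates along the identity bisection}\label{ss:nash}
Fix $x\in X$. A convergent power series is \emph{algebraic} if it is algebraic over the field of rational functions.

\begin{proposition}\label{pr:nash}
There is a biholomorphic germ $\psi:(\CC^n\times\CC^n,0)\to(\cG,1_x)$, mapping $\CC^n\times0$ to $1_X$, such that $\Phi\psi$ is given by algebraic power series.
\end{proposition}

Two lemmas are needed. Let $\cO$ be the ring of holomorphic germs at $1_x$, and put $\cR=K\cap\cO$. Let $J\subset\cO$ be the ideal generated by the Jacobians $dF_1\wedge\dots\wedge dF_{2n}/\omega^n$ with $F_i\in\cR$. Fix regular functions $a_1,\dots,a_n$ near $x$ which are coordinates centered at $x$.

\begin{lemma}\label{le:codim}
The zero set of $J$ has codimension at least two.
\end{lemma}

\begin{proof}
The $\bar D_{a_i}$ preserve $\cR$ and $\omega^n$, and hence $J$. So the zero set of $J$ is the germ of $\theta^{-1}(Z')$ for an analytic germ $Z'\subset X$. By Proposition \ref{pr:G}, $Z'\subset\Delta$. Suppose that $Z'$ contains a hypersurface. This is then a branch of a prime divisor $Z\subset\Delta$. Let $y$ be a local algebraic equation of $Z$ at $x$.

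Take $F_1,\dots,F_{2n}$ as in (B). Along $W_Z$ they have non-negative order, and $dF_1\wedge\dots\wedge dF_{2n}$ has order zero. Write $F_i=G_i/G_0$, with all $G_i$ regular on $P$ near $\Phi(1_x)$. If $m$ is the order of $G_0$ along $W_Z$, then all the $G_i/y^m$ lie in $\cR$ by (G3). We may thus assume that $G_i\in\cR$ and that $G_0$ has order zero. Then $G_0^{4n}\,dF_1\wedge\dots\wedge dF_{2n}/\omega^n$ lies in $J$ and vanishes identically on no branch of $\theta^{-1}(Z)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{le:restr}
The restriction of any $F\in\cR$ to $1_X$ is a rational function on $X$.
\end{lemma}

\begin{proof}
Write $F=G_1/G_0$, with $G_i$ regular on $P$ near $\Phi(1_x)$. Let $\mathsf D$ be a monomial in the $\bar D_{a_i}$ of least degree such that $\mathsf DG_0$ is not identically zero on $1_X$. By the Leibniz rule, $\mathsf DG_1=F\,\mathsf DG_0$ on $1_X$. Both $\mathsf DG_i$ come from regular functions on $P$, because $\Phi$ is Poisson.
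\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:nash}]
Choose a finitely generated subalgebra of $\cR$ whose Jacobians generate $J$ and which contains the pullbacks of all regular functions on an affine neighborhood of $\Phi(1_x)$. Its normalization still lies in $\cR$, since $\cO$ is normal. We obtain a normal affine variety $V\subset\CC^N$ with function field $K$, and a factorization $\Phi=\Phi_V\phi$ through a holomorphic germ $\phi:(\cG,1_x)\to V$.

Let $\omega_V$ be the rational form on $V$ with $\phi^*\omega_V=\omega$. Let $V^\circ$ be the Zariski open set where $V$ is smooth and $\omega_V$ is regular and non-degenerate. A normal variety is analytically locally irreducible, so $\phi$ is a local biholomorphism wherever it is an immersion. By Lemma \ref{le:codim}, $\phi^{-1}(V\setminus V^\circ)$ has codimension at least two. By prime avoidance there are $g_1,g_2\in\CC[V]$, vanishing on $V\setminus V^\circ$, such that $\phi^*g_1$ and $\phi^*g_2$ are coprime in $\cO$.

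Complete $a=(a_i)$ to holomorphic coordinates $(a,b)$ at $1_x$ in which $1_X=\{b=0\}$, and write
\[
\phi(a,b)=\phi(a,0)+\sum_{i=1}^n b_i\phi_i(a,b),\qquad \phi_i\in\cO^N.
\]
By Lemma \ref{le:restr}, $\phi(a,0)$ is algebraic. The condition that $\phi$ map into $V$ is therefore a system of polynomial equations in the $\phi_i$, whose coefficients are algebraic power series. By Artin's theorem \cite[Theorem 1.10]{Ar1}, a power series solution of such a system agrees to any prescribed order with an algebraic one. So for each $c$ there is an algebraic germ $\phi':(\CC^{2n},0)\to V$ with
\[
\phi'(a,0)=\phi(a,0),\qquad \phi'\equiv\phi \pmod{\mathfrak m^c},
\]
where $\mathfrak m$ is the maximal ideal of $\cO$. We claim that $\omega'=\phi'^*\omega_V$ is holomorphic and symplectic for large $c$.

First, $\phi'^*g_1$ and $\phi'^*g_2$ are coprime. This is clear if some $\phi^*g_i$ is a unit. Otherwise complete the $\phi^*g_i$ to a system of parameters of $\cO$. The ideal it generates contains a power of $\mathfrak m$, so by Nakayama's lemma it does not change when the $\phi^*g_i$ are replaced by the $\phi'^*g_i$ with $c$ large. The latter are thus also part of a system of parameters. It follows that $\phi'$ maps into $V^\circ$ outside codimension two, and $\omega'$ is holomorphic by Hartogs' theorem.

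Next, write $g\,\omega_V=\eta$, with $0\ne g\in\CC[V]$ and $\eta$ a polynomial $2$-form on $\CC^N$. Then
\[
(\phi^*g)\,\omega=\phi^*\eta,\qquad (\phi'^*g)\,\omega'=\phi'^*\eta .
\]
Let $k$ be the order of $\phi^*g$ at the origin. For $c\ge k+2$, comparing the terms of degree $k$ gives $\omega'(0)=\omega(0)$. This proves the claim.

On the dense open set $\phi'^{-1}(V^\circ)$, the map $\phi'$ is now a local symplectomorphism. Hence $\Phi_V\phi'$ is Poisson. It agrees with $\Phi$ on $\{b=0\}$, so Lemma \ref{le:match} provides $\psi$ with $\Phi\psi=\Phi_V\phi'$.
\end{proof}

\subsection{Charts}\label{ss:charts}
A \emph{chart} is a holomorphic submersion $\varphi:S\to\cG$, from a smooth variety of pure dimension, such that $\Phi\varphi$ is a morphism of varieties.

\begin{lemma}\label{le:fiber}
For two charts $S$ and $S'$, the fiber product $S\times_\cG S'$ is a smooth locally closed subvariety of $S\times S'$.
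\end{lemma}

\begin{proof}
It is a locally closed complex submanifold of dimension $d=\dim S+\dim S'-2n$. Let $V_1\subset V_0$ be a smooth dense Zariski open set over which $S$ and $S'$ are smooth. The closure $C$ of $S\times_{V_1}S'$ in $S\times S'$ has pure dimension $d$. Since $\Phi^{-1}(V_1)$ is dense in $\cG$, each germ of $S\times_\cG S'$ is a smooth analytic branch of $C$ which submerses to $S$. Conversely, every such branch lies in $S\times_\cG S'$ by Lemma \ref{le:rigid}.

Branches of $C$ correspond to points of its normalization, and those just described form a Zariski open set there. So $S\times_\cG S'$ is constructible. Being locally closed in the classical topology, it is Zariski locally closed.
\end{proof}

\begin{lemma}\label{le:unit}
There are a chart $\psi:U\to\cG$ of dimension $2n$ and a subvariety $S\subset U$, \'etale and surjective over $X$, such that $\psi|_S$ is the composition $S\to X\cong1_X$.
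\end{lemma}

\begin{proof}
Fix $x$. The algebraic power series of Proposition \ref{pr:nash} are regular on an irreducible \'etale neighborhood $U$ of $0\in\CC^{2n}$, and they define a morphism $\Phi_U:U\to V_0\subset P$. Let $S$ be the component through the base point of the preimage of $\CC^n\times0$. After shrinking $U$, the pullback of the rational form on $V_0$ is symplectic, $\theta_U$ and $\tau_U$ are smooth, and $(U,\Phi_U,S)$ satisfies the hypotheses of Lemma \ref{le:match}.

Let $U^+$ be the set of points near which there is a local biholomorphism $\psi$ to $\cG$ with $\Phi\psi=\Phi_U$. By Lemma \ref{le:rigid} these germs are unique, so they glue to a map on $U^+$. By Lemma \ref{le:match}, $S\subset U^+$. If the Hamiltonian flow of $\theta_U^*f$ from $u\in U^+$ exists up to some time, then by (G1) so does the flow of $D_f$ from $\psi(u)$. Conjugating $\psi$ by the two flows shows that the endpoint lies in $U^+$. Hence $U^+$ is a union of connected components of $\tau_U$-fibers.

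For a smooth morphism with a section, the union of the fiber components meeting the section is Zariski open \cite[15.6.5]{EGA}. Applying this to $U\times_XS\to S$ and projecting to $U$, we see that $U^+$ contains a Zariski neighborhood of $S$. This neighborhood is a chart. The Zariski open sets $\tau_U(S)$ cover $X$ as $x$ varies, so a finite disjoint union of these charts suffices.
\end{proof}

The last step adapts Weil's argument for birational group laws.

\begin{lemma}\label{le:onto}
There is a surjective chart.
\end{lemma}

\begin{proof}
Let $U$ be as in Lemma \ref{le:unit}, with image $O$. Since $\Phi$ is a groupoid morphism, multiplication makes $U^{(k)}=U\times_X\dots\times_XU$ a chart, with image $O^k$. These images exhaust $\cG$, which is source-connected. By Lemma \ref{le:fiber}, the preimage of $O$ in $U^{(k)}$ is the image of the smooth morphism $U^{(k)}\times_\cG U\to U^{(k)}$, so it is Zariski open. Therefore $\cG\setminus O$ is an analytic subset of $\cG$.

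As $O$ contains $1_X$, it is open and dense in every $\theta$-fiber and every $\tau$-fiber. For $g\in\cG$, the sets $O$ and $gO^{-1}$ must then meet in $\theta^{-1}(\theta(g))$. Thus $\cG=O^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:alg}}
Assume (A) and (B), and let $M\to\cG$ be a surjective chart. By Lemma \ref{le:fiber}, $M\times_\cG M$ is a smooth algebraic equivalence relation on $M$. Its quotient is a smooth algebraic space of finite type \cite[Corollary 6.3]{Ar2}, with underlying manifold $\cG$, and $\Phi$ is algebraic. Every chart $S\to\cG$ is algebraic, since it lifts to $M$ on the smooth cover $S\times_\cG M\to S$. This also proves uniqueness, because an \'etale atlas of any other such structure is a chart.

Multiplication $M\times_XM\to\cG$ and inversion $M\to\cG$ are charts, so multiplication and inversion on $\cG$ are algebraic. The identity bisection is algebraic by Lemma \ref{le:unit}. On an \'etale atlas $\omega$ is rational and holomorphic, hence regular.

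Conversely, suppose that $\cG$ and $\Phi$ are algebraic. For an irreducible variety $U$ \'etale over $\cG$, the field $K$ lies in $\CC(U)$, and the extension is finite since $\Phi$ is generically an immersion. This gives (A). Given $Z$, choose $U$ meeting $W_Z$, and let $W$ be a component of the preimage of $W_Z$. The field $\CC(W)$ is algebraic over the residue field of $K$ along $W$. So there are $2n-1$ elements of $K$ whose residues form a transcendence basis of $\CC(W)$. Together with a local equation of $Z$, they are coordinates at a general point of $W$. This gives (B). \qed

\section{Log-canonical and log symplectic varieties}\label{s:log}

\subsection{Log-canonical systems}
A \emph{log-canonical system} on $(X,\pi,\Lambda)$ is a transcendence basis $y_1,\dots,y_n$ of $\CC(X)$ such that
\[
\{y_i,y_j\}\in\QQ\,y_iy_j,\qquad \xi(y_i)\in\QQ\,y_i,\qquad \xi\in\Lambda .
\]
It is \emph{adapted} to a prime divisor $Z$ if the $y_i$ are regular, with independent differentials, at a general point of $Z$.

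\begin{theorem}\label{th:toric}
Suppose that $X$ has a log-canonical system, and that each prime divisor $Z\subset\Delta$ has one adapted to it. Then $\cG_\Lambda$ is algebraic.
\end{theorem}

\begin{proof}
Given a system, let $\mathcal U\subset K^\times$ be the group generated by the $\bar y_j/y_j$ and the $E_\xi$. Each $F\in\mathcal U$ equals $1$ at general points of $1_X$, and
\[
\{y_i,F\}=v_i(F)\,y_iF
\]
for a homomorphism $v:\mathcal U\to\QQ^n$. If $v(F)=0$, then $F$ is constant along $\tau$-fibers, so $F=1$. Hence $\mathcal U$ has rank at most $n$. As $K$ is algebraic over $\CC(y_1,\dots,y_n,\mathcal U)$, its transcendence degree is at most $2n$. Equality holds because $\Phi$ is generically an immersion. This proves (A).

The vector field $\sum_i v_i(F)y_i\partial/\partial y_i$ equals $\{y_j,\cdot\}/y_j$ for $F=\bar y_j/y_j$, and equals $\xi$ for $F=E_\xi$. By transversality, $v(\mathcal U)$ spans $\QQ^n$. So there are an integer $m>0$ and $\sigma_j\in\mathcal U$ with $v_i(\sigma_j)=m\delta_{ij}$.

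Now let the system be adapted to $Z$, and let $z\in Z$ be general. If $y_j$ vanishes on $Z$, it is a local equation of $Z$ at $z$, and $Z$ is Poisson. By (G3), all elements of $\mathcal U$ are holomorphic near $1_z$ and equal $1$ on $1_X$. Moreover, if $y_j$ vanishes on $Z$, then all the $D_{y_i}\sigma_j$ vanish on $\theta^{-1}(Z)=\tau^{-1}(Z)$, so $\sigma_j=1$ on this hypersurface near $1_z$. Hence all the functions
\[
r_j=\frac{\sigma_j-1}{m\,y_j}\in K
\]
are holomorphic at $1_z$. They satisfy $\{y_i,r_j\}=\delta_{ij}$ on $1_X$, and (G4) gives (B).
\end{proof}

The $\sigma_j$ and $r_j$ are modeled on the coordinates of the Fock--Goncharov symplectic double and of its blow-up in \cite{LR}.

Consider a seed of geometric type with an $n\times m$ exchange matrix $\widetilde B$. A \emph{rational compatible pair} consists of $\widetilde B$ and a rational skew-symmetric matrix $\Omega$ such that $\Omega\widetilde B=\binom{D}{0}$, with $D$ diagonal and invertible. Let $\Lambda=\ker\widetilde B^{\,t}\subset\ZZ^n$ act by the corresponding gradings. Every extended cluster is then a log-canonical system for the bracket defined by $\Omega$; see \cite{GSV}. By a \emph{smooth cluster variety} we mean a smooth irreducible variety which, outside codimension two, is a union of open subsets of the cluster charts $(\CC^\times)^m\times\CC^{n-m}$. The bracket and the vector fields extend across codimension two.

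\begin{corollary}
Every smooth cluster variety with a rational compatible pair has a source-connected algebraic symplectic groupoid.
\end{corollary}

\begin{proof}
A covector $\sum\alpha_i\,d\log y_i$ annihilating $\Lambda$ has $\alpha=\widetilde B\beta$. If also $\Omega\alpha=0$, then $D\beta=0$ and $\alpha=0$. So $\Lambda$ is transversal. Every prime divisor meets a cluster chart, and Theorem \ref{th:toric} applies.
\end{proof}

\subsection{Log symplectic varieties}
Recall that $(X,\pi)$ is \emph{log symplectic} if $n$ is even and $\pi^{n/2}$ is non-zero with reduced zero divisor. We take $\Lambda=0$, so that this divisor is $\Delta$. Its singularities are arbitrary. The coordinates in the next proof are those of the blow-up construction of \cite{GL}.

\begin{theorem}
A log symplectic variety has an algebraic symplectic groupoid if and only if each irreducible component $Z$ of $\Delta$ has a non-constant rational Casimir function.
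\end{theorem}

\begin{proof}
Each $Z$ is Poisson, and (A) is clear as $P=X\times X$. Let $f\in\CC(X)$ restrict to a non-constant Casimir on $Z$. At a general $z\in Z$ choose rational coordinates $y,f,a_3,\dots,a_n$, with $y$ an equation of $Z$. Since $\bar f=f$ on $\theta^{-1}(Z)$, the functions
\[
(\bar y-y)/y,\qquad(\bar f-f)/y,\qquad \bar a_j-a_j\quad(3\le j\le n)
\]
are holomorphic at $1_z$. On $1_X$, the determinant of their brackets with the coordinates is $\det(\pi)/y^2$. This is non-zero at $z$, as the Pfaffian of $\pi$ vanishes to order one. So (B) holds by (G4).

Conversely, the general symplectic leaves in $Z$ are hypersurfaces of $Z$. The orbits of an algebraic groupoid are constructible, so the foliation of $Z$ has infinitely many invariant algebraic hypersurfaces. By Jouanolou's theorem \cite{Jo}, a codimension one foliation with this property has a non-constant rational first integral.
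\end{proof}

\section{Symplectic groupoids over Poisson CGL extensions}\label{s:cgl}

\subsection{Review on Poisson CGL extensions}
Let $A_k=\CC[x_1,\dots,x_k]$ and $X_k=\CC^k$. Let a torus $\TT$, with Lie algebra $\ft$, act on $A_n$ so that $x_k$ has weight $\chi_k$. A $\TT$-invariant Poisson bracket makes $A_n$ a \emph{Poisson CGL extension} \cite{GY} if there are $h_k\in\ft$ with $\chi_k(h_k)\ne0$, and locally nilpotent derivations $\delta_k$ of $A_{k-1}$, such that
\begin{equation}\label{eq:cgl}
\{x_k,f\}=x_kh_k(f)+\delta_k(f),\qquad f\in A_{k-1}.
\end{equation}
Note that $\delta_k$ raises weights by $\chi_k$. We call the extension \emph{rational} if the $h_k$ lie in the rational span $\ft_\QQ$ of the cocharacters. They can be so chosen as soon as $\chi_j(h_k)\in\QQ$ for all $j<k$. Bruhat cells and generalized Schubert cells are examples when the invariant form on the Lie algebra of $G$ is rational \cite{EL}.

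By \cite[Theorem 5.5]{GY}, there are indices $0\le k^-<k$ and weight vectors
\[
y_0=1,\qquad y_k=x_k\,y_{k^-}-c_k,\qquad c_k\in A_{k-1},
\]
with the following property. Up to scalars, the prime weight vectors of $A_k$ that generate Poisson ideals are the $y_j$ with $1\le j\le k$ and $j\notin\{1^-,\dots,k^-\}$.

Put $z_k=y_k/y_{k^-}$, which has weight $\chi_k$. For $f\in A_{k-1}$, the bracket $\{y_k,f\}$ is divisible by $y_k$ and has degree at most one in $x_k$. So $\{z_k,f\}/z_k$ does not involve $x_k$, and comparing coefficients of $x_k$ gives
\begin{equation}\label{eq:z}
\{z_k,f\}=z_kh_k(f),\qquad f\in\CC(X_{k-1}).
\end{equation}
Assume that the extension is rational, and fix a lattice $\Lambda\subset\ft_\QQ$ containing $h_1,\dots,h_n$.

\begin{theorem}\label{th:cgl}
The lattice $\Lambda$ is transversal on $X_n$, and $\cG_\Lambda$ is algebraic.
\end{theorem}

\begin{proof}
By \eqref{eq:z}, the vector field $h_k-\{z_k,\cdot\}/z_k$ kills $z_j$ for $j<k$ and sends $z_k$ to $\chi_k(h_k)z_k$. These $n$ vector fields are generically independent, so $\Lambda$ is transversal. Also by \eqref{eq:z}, the $z_k$ form a log-canonical system, and hence so do the $y_k$.

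The set $\Delta$ is stable under $\TT$. It is stable under Hamiltonian flows because $[\xi,\{f,\cdot\}]=\{\xi(f),\cdot\}$. A prime divisor $Z\subset\Delta$ is therefore $\{y_j=0\}$ for some $j$ not of the form $k^-$. The Jacobian $\det(\partial y_k/\partial x_l)=\prod_ky_{k^-}$ is a product of primes different from $y_j$. So the $y_k$ are adapted to $Z$, and Theorem \ref{th:toric} applies.
\end{proof}

\begin{remark}
Rationality cannot simply be dropped. For $\{x_1,x_2\}=x_1x_2$, $\{x_1,x_3\}=\sqrt2\,x_1x_3$ and $\{x_2,x_3\}=0$, the general leaf is a Zariski dense surface in $\CC^3$, so no algebraic symplectic groupoid exists. \hfill$\diamond$
\end{remark}

\subsection{The groupoid as a quasi-affine variety}

\begin{theorem}\label{th:qa}
If \eqref{eq:int} holds, then $\cG_\Lambda$ is a smooth quasi-affine variety.
\end{theorem}

We first construct global functions. Let $\cG_k$ be the groupoid of $(X_k,\Lambda)$. Let $\Xi_k\subset\mathrm{Hom}(\TT,\CC^\times)\times\Lambda$ be the subgroup generated by the $(\chi_j,-h_j)$ with $j\le k$. Call a meromorphic function on $\cG_k$ \emph{pure} if it is a finite sum of terms
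\begin{equation}\label{eq:term}
a\,\bar f\,E_\xi,\qquad a\in\CC(X_k),\quad f\in A_k\text{ of weight }\kappa,\quad \xi\in\Lambda,
\end{equation}
whose \emph{types} $(\kappa,\xi)$ all lie in one coset of $\Xi_k$. A pure function can only have poles along divisors $\theta^{-1}(Z)$. By (G3), it is holomorphic on $\cG_k$ as soon as it is holomorphic near the identity bisection.

\begin{lemma}\label{le:pure}
Assume \eqref{eq:int}. There are pure holomorphic functions $F_1,\dots,F_k$ on $\cG_k$ such that $F_j=0$ and $\{x_i,F_j\}=\delta_{ij}$ on the identity bisection.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being empty. Drop the index $k$ from $x_k,y_k,z_k,h_k,\chi_k,\delta_k$, and put $\lambda=\chi(h)$. By (G1) and (G2), the map
\[
(\mathbf x,t_1,\dots,t_{k-1},s)\longmapsto e^{s\bar D_x}e^{t_1D_{x_1}}\cdots e^{t_{k-1}D_{x_{k-1}}}(1_{\mathbf x})
\]
gives coordinates on $\cG_k$ near any identity. Let $\rho$ send this point to
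\[
e^{t_1D_{x_1}}\cdots e^{t_{k-1}D_{x_{k-1}}}(1_{\mathbf x'})\in\cG_{k-1},
\]
where $\mathbf x'$ is the image of $\mathbf x$ in $X_{k-1}$. Pullbacks by $\rho$ are killed by $\bar D_x=\partial/\partial s$. On $\{s=0\}$, the map $\rho$ preserves $f$, $\bar f$ and $E_\xi$ for $f\in A_{k-1}$, since these functions obey the same differential equations on the two groupoids. Define
\[
Q=\frac1\lambda\left(\frac1{\bar z}-\frac{E_{-h}}{z}\right),\qquad u=1-\lambda\bar xQ .
\]
By \eqref{eq:z}, both $\bar z$ and $zE_h$ are killed by $D_{x_j}$ for $j<k$. They agree on the identity bisection, so $Q=0$ on $\{s=0\}$. Applying \eqref{eq:z} to $x-z\in\CC(X_{k-1})$ gives $\{x,z\}=-\lambda(x-z)z$, whence $\bar D_xQ=1-\lambda\bar xQ$. Therefore
\[
Q=\frac{1-e^{-\lambda\bar xs}}{\lambda\bar x},\qquad u=e^{-\lambda\bar xs}.
\]
In particular, $Q$ and all complex powers of $u$ are holomorphic near the identity bisection.

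We claim that, for a term \eqref{eq:term} on $\cG_{k-1}$,
\begin{equation}\label{eq:rho}
\rho^*(a\bar fE_\xi)=a\,E_\xi\,u^{e(\kappa,\xi)}\sum_{i\ge0}\frac{q^i}{i!}\,\ov{\delta^if},
\qquad q=\frac Qu,\quad e(\kappa,\xi)=\frac{\chi(\xi)-\kappa(h)}{\lambda}.
\end{equation}
The sum is finite, and the two sides agree on $\{s=0\}$. The right side is killed by $\bar D_x$, as one sees from $\bar D_xa=0$ and
\begin{gather*}
\bar D_xE_\xi=\chi(\xi)\bar xE_\xi,\qquad \bar D_xu=-\lambda\bar xu,\qquad \bar D_xq=1+\lambda\bar xq,\\
\bar D_x\ov{\delta^if}=-(\kappa(h)+i\lambda)\,\bar x\,\ov{\delta^if}-\ov{\delta^{i+1}f}.
\end{gather*}
This proves \eqref{eq:rho}.

Let $F'_1,\dots,F'_{k-1}$ be the functions already found on $\cG_{k-1}$. Condition \eqref{eq:int} says that $e$ is integral on $\Xi_{k-1}$. Since $F_j'$ is pure, there is $e_j\in\QQ$ such that only non-negative integer powers of $u$ occur when $u^{e_j}\rho^*F'_j$ is expanded by \eqref{eq:rho} in terms of $Q$ and $u$.

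For the moment allow $f\in A_k[y^{-1}]$ in \eqref{eq:term}. The two terms of $Q$ have types $(-\chi,0)$ and $(0,-h)$, which are congruent modulo $\Xi_k$. So modulo $\Xi_k$, all terms of $u$ have type $0$, and all terms of $Q^i\,\ov{\delta^if}$ have type $(\kappa,0)$. Multiplying by a power of $\bar y/y$ removes the denominators $\bar y$. For large $m$, the functions
\[
F_j=(\bar y/y)^m\,u^{e_j}\rho^*F'_j\quad(j<k),\qquad F_k=(\bar y/y)\,Q
\]
are thus pure. As $\{y=0\}$ is Poisson, they are holomorphic near the identity bisection by (G3), and hence on $\cG_k$.

They vanish on the identity bisection, where $\bar y/y=u=1$. There $D_{x_i}=\partial/\partial t_i$ for $i<k$, and $D_x$ acts as $\partial/\partial s$ on functions vanishing on the bisection. Since $Q=s+O(s^2)$, the required brackets follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:qa}]
Let $\cR$ now be the ring of elements of $K$ that are holomorphic on all of $\cG_\Lambda$. They are regular functions on this algebraic space. The ideal generated by their Jacobians is stable under the $D_f$, so its zero set is a union of $\tau$-fibers. This set misses $1_X$ by Lemma \ref{le:pure} and (G4), so it is empty.

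By noetherianity, there is a finitely generated subalgebra of $\cR$, containing $\Phi^*\CC[P]$, whose differentials span every cotangent space. Let $V$ be the spectrum of its normalization. The morphism $\cG_\Lambda\to V$ has injective differential, and $V$ is normal of dimension $2n$, so the morphism is \'etale. It is injective by Lemma \ref{le:rigid}, applied to two local inverses. Hence it is an open embedding.
\end{proof}

\begin{example}
To a symmetrizable generalized Cartan matrix and an arbitrary word $(i_1,\dots,i_n)$, Lu and Matviichuk \cite[\S6]{LuMa} attach a Poisson CGL extension, which in finite type is the generalized Schubert cell of the word. Its weights are the real roots $\chi_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and $h_k=\langle\chi_k,\cdot\rangle$ for a rational invariant form. The numbers in \eqref{eq:int} are the integers $2\langle\chi_j,\chi_k\rangle/\langle\chi_k,\chi_k\rangle$, so Theorem \ref{th:qa} applies. It still applies after adding to $\pi$ any element of $\wedge^2\ft_\QQ$, since this does not change those numbers. \hfill$\diamond$
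\end{example}

\begin{example}
Let $\{x_2,x_1\}=y$ with $y=x_1x_2-1$. Take $\TT=\CC^\times$, $\Lambda=\ZZ$, $\chi_1=-\chi_2=1$ and $h_1=h_2=1$. On $\cG_1$ one has $F_1'=(1-E_{-1})/x_1$. On $\cG_2$ one finds $E_1=\bar y/y$, $Q=(x_1-\bar x_1)/\bar y$ and $u=(x_1\bar x_2-1)/\bar y$. With $m=e_1=1$, the construction gives $F_1=(\bar x_2-x_2)/y$ and $F_2=(x_1-\bar x_1)/y$. \hfill$\diamond$
\end{example}

\section{Poisson actions and double Bruhat cells}\label{s:act}

\subsection{Commuting algebraic Poisson actions}
Assume (A) and (B). Let $\nu:Y\to X$ be a dominant Poisson morphism from a smooth irreducible Poisson variety. We call $\nu$ \emph{complete} if, for every local time-dependent holomorphic function $f$ on $X$, the Hamiltonian flow of $\nu^*f$ exists as long as that of $f$ does. We call it \emph{$\Lambda$-rational} if $\CC(Y)$ is generated over $\nu^*\CC(X)$ by functions $\zeta$ such that, for some $\xi\in\Lambda$ depending on $\zeta$,
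\begin{equation}\label{eq:eigen}
\{\nu^*f,\zeta\}=\nu^*(\xi(f))\,\zeta,\qquad f\in\CC(X).
\end{equation}

\begin{theorem}\label{th:act}
A complete $\Lambda$-rational morphism $\nu$ is the moment map of an algebraic left Poisson action of $\cG_\Lambda$ on $Y$, which restricts to a Poisson action on each symplectic leaf. If $\nu':(Y,-\pi_Y)\to X'$ is complete and $\Lambda'$-rational, with $\cG_{\Lambda'}$ algebraic, it likewise gives a right action of $\cG_{\Lambda'}$. If $\{\nu^*f,\nu'^*f'\}=0$ for all $f$ and $f'$, the two actions commute.
\end{theorem}

\begin{proof}
A complete action of $T^*X$ integrates to an action $\triangleright$ of the source-simply-connected groupoid $\Gamma$ \cite{CF,MM}. The flow of $D_f$ corresponds to the Hamiltonian flow of $\nu^*f$, so the action is holomorphic and preserves leaves. On each leaf it is the action integrating a complete symplectic realization, whose graph is Lagrangian \cite{CF}. The whole graph is therefore coisotropic.

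For $\zeta$ as in \eqref{eq:eigen}, we have
\[
\zeta(g\triangleright p)=E_\xi(g)\,\zeta(p),\qquad \nu(g\triangleright p)=\theta(g).
\]
Indeed, the two sides of the first identity agree for $g\in1_X$ and satisfy the same equations along the $D_f$. A local section of $\Gamma$ in $\ker\Phi$ thus preserves all rational functions on $Y$, so it acts trivially. Hence the action descends to $\cG_\Lambda$. By the same formulas the action map is rational, and being holomorphic it is algebraic.

Composing with inversion gives the right action for $\nu'$. Under the last hypothesis the flows generating the two actions commute, and each family preserves the other moment map. The actions commute because both groupoids are source-connected.
\end{proof}

\begin{example}
For a rational Poisson CGL extension, each projection $X_n\to X_k$ satisfies the hypotheses. It is complete because, by \eqref{eq:cgl}, the equations for $x_{k+1},\dots,x_n$ are successively linear. It is $\Lambda$-rational by \eqref{eq:z}. So $\cG_k$ acts algebraically on $X_n$, preserving all its symplectic leaves. \hfill$\diamond$
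\end{example}

\subsection{The case of Bruhat cells}
Let $T=B\cap B_-$, and write $[b]_0\in T$ for the torus component of $b\in B_-$. We use the following description from \cite[\S5]{LM}. The action groupoid $(G/B)\times B_-$, with $\theta(x,b)=x$ and $\tau(x,b)=b^{-1}x$, is a Poisson groupoid. Its Poisson structure is the product structure plus the term $-\sum_i(\sigma(e^i),0)\wedge(0,e_i^R)$. Here $e_i$ and $e^i$ are dual bases of the Lie algebras of $B_-$ and $B$, and $\sigma$ is the infinitesimal right action on $G/B$. A representative $\bar v$ of $v$ identifies $G^{u,v}$ with the Poisson submanifold $\theta^{-1}(BuB/B)\cap\tau^{-1}(BvB/B)$. The groupoids and actions of \cite{LM} are given by multiplication in $(G/B)\times B_-$.

Let $\Lambda$ be the character lattice of $T$, so that $H=T$. For $\gamma\in\Lambda$, viewed as a character of $B_-$, put
\[
E_\gamma(x,b)=\gamma([b]_0),\qquad \xi_\gamma=-\sum_id\gamma(e_i)\,\sigma(e^i).
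\]
The vector field $\xi_\gamma$ comes from the Lie algebra of $T$, and $\{\theta^*f,E_\gamma\}=\theta^*(\xi_\gamma(f))E_\gamma$. Let $\Sigma^{\bar v}_0\subset\Sigma^{\bar v}$ be the union of the identity components of the source fibers. It is a subgroupoid, and it is Zariski open by \cite[15.6.5]{EGA}.

\begin{theorem}
For $X=BvB/B$, the lattice $\Lambda$ is transversal, and $\cG_\Lambda\cong\Sigma_0^{\bar v}$ as algebraic symplectic groupoids. The actions of $\Sigma_0^{\bar u}$ and $\Sigma_0^{\bar v}$ on $G^{u,v}$ are those given by Theorem \ref{th:act}.
\end{theorem}

\begin{proof}
The unipotent radical of $B_-$ acts freely on $B_-B/B$. So $\Phi(x,b)=(x,b^{-1}x,[b]_0)$ is injective over this open set, which meets $X$ and the image of every $G^{u,v}$. In particular $\Phi$ is generically an immersion on $\Sigma_0^{\bar v}$, so $\Lambda$ is transversal by (G1). A local section in $\ker\Phi$ is trivial over $B_-B/B$, and hence everywhere, since $\Sigma^{\bar v}$ is separated. The uniqueness statements in Proposition \ref{pr:G} and Theorem \ref{th:alg} now give the isomorphism.

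The Hamiltonian vector fields of the $\theta^*f$ on $(G/B)\times B_-$ are right invariant, so $\theta:G^{u,v}\to BuB/B$ is complete. By generic injectivity of $\Phi$, the field $\CC(G^{u,v})$ is generated over $\CC(BuB/B)$ by the $E_\gamma$ and the $\tau^*f'$. These satisfy \eqref{eq:eigen} with $\xi=\xi_\gamma$ and $\xi=0$, respectively. So $\theta$ is $\Lambda$-rational, and groupoid inversion gives the corresponding statements for $\tau$. The resulting actions agree with those of \cite{LM}, being generated by the same flows.
\end{proof}

\begin{remark}
The Poisson groupoid $G^{v,v}$ also has a counterpart in general. Assume (A) and (B), and let a torus $\TT$ act on $X$, preserving $\pi$ and the vector fields of $\Lambda$. The action lifts to $\Gamma$ and descends to $\cG_\Lambda$. It is algebraic there, because $\TT\times M\to\cG_\Lambda$ is a chart whenever $M$ is one. With the zero Poisson structure on $\TT$, the semidirect product $\cG_\Lambda\rtimes\TT$ is then an algebraic Poisson groupoid over $X$. Like $G^{v,v}$, it is a single torus orbit of symplectic leaves, and its leaf through the identities is a symplectic groupoid. \hfill$\diamond$
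\end{remark}

\begin{remark}
Theorem \ref{th:alg} produces an algebraic space. We have shown it to be a variety only under \eqref{eq:int} and for Bruhat cells. We leave open for which other Poisson CGL extensions and cluster varieties it is separated, or is a scheme. \hfill$\diamond$
\end{remark}

\end{document}
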